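\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Avoidable Edges and Paths by Counting Connected Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An induced path is avoidable if each induced path that extends it by one vertex at both ends lies on an induced cycle. Beisegel, Chudnovsky, Gurvich, Milani\v{c}, and Servatius showed that a graph with at least one edge has an avoidable edge, and that a graph with at least two edges has two. We give a short proof of this theorem, valid for induced paths of any fixed length. It rests on a single inequality, which shows that a path maximizing the number of connected vertex sets outside its closed neighborhood is avoidable. No induction is needed. The same inequality, with weights, produces the second avoidable path and the refinements due to Bonamy, Defrain, Hatzel, and Thiebaut and to Gurvich, Krnc, Milani\v{c}, and Vyalyi.
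\end{abstract}

\section{Introduction}

By a classical theorem of Dirac~\cite{Dirac}, a graph whose only induced cycles are triangles has a vertex whose neighbors are pairwise adjacent. Ohtsuki, Cheung, and Fujisawa~\cite{OCF} obtained a version of this theorem for arbitrary graphs, and Chv\'atal, Rusu, and Sritharan~\cite{CRS} obtained a version for paths in graphs without long induced cycles. The following notion, due to Beisegel, Chudnovsky, Gurvich, Milani\v{c}, and Servatius~\cite{BCGMS}, brings the two together.

\begin{definition}
Let $P=p_1-\dots-p_k$ be an induced path in a graph $G$. An \emph{extension} of $P$ is an induced path in $G$ of the form $x-p_1-\dots-p_k-y$, written $x-P-y$. The extension \emph{closes} if some induced cycle of $G$ contains it. The path $P$ is \emph{avoidable} if all its extensions close.
\end{definition}

An edge is called avoidable if it is avoidable as a two-vertex path. The main theorem of~\cite{BCGMS} reads as follows.

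\begin{theorem}[{Beisegel et al.~\cite[Theorem~6.4]{BCGMS}}]\label{thm:edges}
If a graph has at least one edge, then one of its edges is avoidable. If it has at least two edges, then at least two of them are avoidable.
\end{theorem}

\subsection{Earlier proofs -- from edges to longer paths}

The proof in~\cite{BCGMS} has two parts, depending on whether the graph contains an induced $2K_2$. Each part is a case analysis of cutsets in a smallest counterexample.

Write $P_k$ for the path with $k$ vertices. It was conjectured in~\cite{BCGMS} that a graph with an induced $P_k$ always has an avoidable one. Bonamy, Defrain, Hatzel, and Thiebaut~\cite{BDHT} proved this by a simultaneous induction on two statements, in the spirit of~\cite{CRS}, together with a lemma on edge contraction. Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{Shifting} adapted that induction to show that any induced path can be moved, one vertex at a time, to an avoidable one.

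The simplest earlier existence proof that we know of is also due to Gurvich et al.~\cite[Section~5.1]{Beyond}. In a smallest counterexample $G$, one finds a connected set $U$ such that $G-N[U]$ contains an induced $P_k$, and takes $U$ maximal. The induction hypothesis gives a path that is avoidable in $G-N[U]$. One then shows that it is avoidable in $G$, distinguishing whether both, one, or neither of the ends of an extension lie in $G-N[U]$. This argument yields one avoidable path, so the second assertion of Theorem~\ref{thm:edges} requires a further step.

\subsection{Our results}

\noindent\textbf{1. A counting proof.}
We replace the induction by an explicit choice:
\begin{quote}
\emph{An induced $k$-vertex path $P$ that maximizes the number of connected vertex sets in $G-N[P]$ is avoidable.}
\end{quote}
The reason is that, if an extension of $P$ does not close, then sliding $P$ along it in one of the two directions gains more connected sets than it loses (Lemma~\ref{lem:main}). Giving extra weight to the sets that contain one chosen vertex produces a second avoidable path. This proves the following statement, whose case $k=2$ is Theorem~\ref{thm:edges}.

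\begin{theorem}\label{thm:paths}
Let $k\ge 1$. If a graph has an induced $P_k$, then it has an avoidable $P_k$. If it has at least two induced $P_k$'s, then at least two of them are avoidable.
\end{theorem}

\noindent\textbf{2. Locating and shifting avoidable paths.}
The same lemma gives an avoidable path away from a prescribed connected set (Corollary~\ref{cor:set}) and the shifting theorem for induced paths (Corollary~\ref{cor:shift}). These results are from~\cite{BDHT} and~\cite{Shifting}, respectively. Here each takes two or three lines.

\medskip
Our contribution is the proof, and two of the ideas behind it are not new. Sliding a path along an extension, so that the opposite end leaves its neighborhood, is a key step in~\cite{BDHT,Shifting}. Choosing a subgraph so that the components of the remainder are as large as possible is a standard device for non-separating paths and cycles; see Thomassen and Toft~\cite{TT}. A lexicographic form of that device was recently used for avoidability of not necessarily induced subgraphs~\cite{NNI}. The number of connected sets serves the same purpose here, and accounts for all components at once.

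\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:paths} is proved in Section~\ref{sec:main}, and the corollaries in Section~\ref{sec:consequences}. No earlier result is used in these proofs. Section~\ref{sec:conclusion} mentions a question that the method leaves open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple graph with $n$ vertices. We regard paths as subgraphs, so an induced path is determined by its vertex set. We write $N(v)$ for the set of neighbors of a vertex $v$. For $A\subseteq V(G)$, the set $N[A]$ consists of $A$ and all vertices with a neighbor in $A$, and for a path $P$ we put $N[P]=N[V(P)]$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.

Given an extension $x-P-y$ of an induced $k$-vertex path $P$, let $P_x$ and $P_y$ be the induced paths formed by its first $k$ and its last $k$ vertices, respectively. Thus $P_x$ contains $x$, and $P_y$ contains $y$. Since the extension has no chords,
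\begin{equation}\label{eq:shift}
N[P_y]\subseteq \bigl(N[P]\cup N(y)\bigr)\setminus\{x\}.
\end{equation}

\section{Existence of Avoidable Edges and Paths}\label{sec:main}

Give each connected set $S$ of $G$ a weight $w(S)>0$, in such a way that $w(S)\le w(T)$ whenever $S\subseteq T$. The basic example is $w\equiv 1$. The weight of a family of sets is the sum of the weights of its members. For an induced path $P$, let $\cC(P)$ be the family of connected sets of $G$ that are disjoint from $N[P]$, and let
\[
f(P)=w(\cC(P)).
\]

\begin{lemma}\label{lem:main}
If an extension $x-P-y$ does not close, then $f(P_x)>f(P)$ or $f(P_y)>f(P)$.
\end{lemma}

\begin{proof}
Let $\cX$ and $\cY$ consist of the members of $\cC(P)$ that contain a neighbor of $x$ and a neighbor of $y$, respectively. No set $S$ belongs to both, since otherwise a shortest $x,y$-path in $G[S\cup\{x,y\}]$ would close the extension to an induced cycle. By symmetry, assume that $w(\cX)\ge w(\cY)$.

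By~\eqref{eq:shift}, the family $\cC(P_y)$ contains all of $\cC(P)\setminus\cY$. As $\cX\cap\cY=\emptyset$, it also contains the sets $S\cup\{x\}$ for $S\in\cX$, as well as $\{x\}$. These sets are distinct and are not in $\cC(P)$, because $x\in N[P]$. Therefore
\[
f(P_y)\ \ge\ f(P)-w(\cY)+w(\cX)+w(\{x\})\ >\ f(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Take $w\equiv 1$ and let $Q$ be an induced $P_k$ maximizing $f$. By Lemma~\ref{lem:main}, $Q$ is avoidable.

Suppose that $G$ has another induced $P_k$. That path misses some vertex $a$ of $Q$. Now let $w(S)=2^n$ if $a\in S$, and $w(S)=1$ otherwise. Among the induced $P_k$'s not containing $a$, choose $P$ maximizing $f$. Then $P\neq Q$. Consider any extension $x-P-y$ in $G$. We have $x\ne a$: otherwise $P_y$ would not contain $a$, and $a\in N[P]\setminus N[P_y]$ would give $f(P_y)\ge 2^n>f(P)$. Likewise $y\neq a$. Hence neither $P_x$ nor $P_y$ contains $a$, so $f(P_x),f(P_y)\le f(P)$, and the extension closes by Lemma~\ref{lem:main}. Thus $P$ is avoidable as well.
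\end{proof}

Taking $k=2$ proves both assertions of Theorem~\ref{thm:edges}.

\section{Consequences for Locating and Shifting Paths}\label{sec:consequences}

A suitable choice of weights keeps the avoidable path away from a given connected set.

\begin{corollary}[Bonamy et al.~\cite{BDHT}]\label{cor:set}
Let $A$ be a connected set in $G$. If $G-N[A]$ contains an induced $P_k$, then it contains one that is avoidable in $G$.
\end{corollary}

\begin{proof}
Let $w(S)=2^n$ if $A\subseteq S$, and $w(S)=1$ otherwise. There are fewer than $2^n$ connected sets, so $f(P)\ge 2^n$ if and only if $P$ lies in $G-N[A]$. Hence an induced $P_k$ of $G$ maximizing $f$ lies in $G-N[A]$, and it is avoidable by Lemma~\ref{lem:main}.
\end{proof}

Two edges are \emph{independent} if their endpoints induce a $2K_2$. Taking $k=2$ and letting $A$ consist of the endpoints of an edge $e$, we recover the main lemma of Beisegel et al.~\cite[Lemma~6.3]{BCGMS}: if some edge is independent of $e$, then some avoidable edge is independent of $e$.

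\begin{remark}
The second assertion of Theorem~\ref{thm:paths} can also be deduced from Corollary~\ref{cor:set}, so we do not regard it as essentially new even for $k\ge 3$. With $a$ as in the proof above, attach a new vertex $z$ of degree one to $a$ and take $A=\{z\}$. This gives a path in $G-a$ that is avoidable in the enlarged graph. It is avoidable in $G$ because no cycle passes through $z$.
\end{remark}

Following~\cite{Shifting}, two induced $k$-vertex paths are \emph{shifts} of each other if they consist of the first $k$ and the last $k$ vertices of an induced $P_{k+1}$. In particular, $P_x$ and $P_y$ are shifts of $P$.

\begin{corollary}[Gurvich et al.~\cite{Shifting}]\label{cor:shift}
From any induced path, some finite sequence of shifts leads to an avoidable path.
\end{corollary}

\begin{proof}
Take $w\equiv 1$. As long as the current path is not avoidable, Lemma~\ref{lem:main} provides a shift that increases $f$. Since $G$ has finitely many induced paths, the process stops.
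\end{proof}

\section{Conclusion}\label{sec:conclusion}

One comparison of connected sets gives the existence of one and of two avoidable paths, controls their location, and shows how to reach one by shifts. The argument does not give an efficient procedure, since $f$ can be exponentially large in $n$. Gurvich et al.~\cite{Shifting} likewise left open whether their shifting procedure runs in polynomial time. It would be interesting to know whether Lemma~\ref{lem:main} holds for some non-negative integer-valued function bounded by a polynomial in $n$ that does not depend on $k$. Such a function would bound the number of shifts needed by the same polynomial.

\end{document}
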